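# Global dynamics of globally coupled noisy oscillators with well separated frequency peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acebrón and Bonilla found by a formal expansion that the noisy Kuramoto model decouples when its frequency peaks are far apart. We determine in what sense this holds for all times and all initial data. For any number of narrow peaks and any bounded external field, we prove a long-time error bound that is uniform through the synchronization thresholds. The error is of order $\varepsilon$ away from threshold and of order $\varepsilon^{1/3}$ at threshold, where $\varepsilon$ is the width of the peaks plus their inverse separation. The exponent $1/3$ is optimal. For two peaks without field, or one peak with a field, we construct an exact Lyapunov functional at small nonzero $\varepsilon$, although the equation has periodic and quasiperiodic solutions. Every solution then converges to one of at most four states, one of which attracts an open dense set of initial data. In the symmetric discrete bimodal model, incoherence is globally attracting up to exactly $K=4D$, and a standing wave takes over beyond this value.

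## I. Introduction

A population of oscillators can sustain several collective rhythms when its natural frequencies fall into distinct groups. The standard setting is the mean-field model of Kuramoto and Sakaguchi [1–3], with coupling $K$, noise intensity $D$, and independently distributed frequencies $\omega$ and real fields $h$. We choose units in which $D=1$. For infinitely many oscillators, the probability density $\rho(\theta,t,\omega,h)$ on the circle satisfies

$$
\partial_t\rho=\rho''-[(\omega+v_{KZ+h})\rho]',\qquad v_A(\theta)=\operatorname{Im}(Ae^{-i\theta}). \tag{1}
$$

The order parameter $Z$ is the average of $\int e^{i\theta}\rho\,d\theta$ over $\omega$ and $h$. We consider frequency distributions

$$
g(\omega)=\sum_{j=1}^m\alpha_j\,g_j(\omega-\omega_j),\qquad \sum_j\alpha_j=1, \tag{2}
$$

where the $g_j$ are arbitrary probability measures on $[-\eta,\eta]$.

The density $\rho_j$ of the $j$th peak depends on the *label* $(\xi,h)$, where $\xi=\omega-\omega_j$. We write $\langle\cdot\rangle$ for the average over labels and $\|\psi\|^2=\langle\int\psi^2d\theta\rangle$. With $k_j=K\alpha_j$ and $z_j=\langle\int e^{i\theta}\rho_j\rangle$, we have $KZ=\sum k_jz_j$. Let $\Delta$ be the least distance between two of the $\omega_j$, with $0$ counted among them when there is a field. Our small parameter is

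$$\varepsilon=\eta+1/\Delta .$$

Acebrón and Bonilla [4] used two time scales to argue that each component, in the frame rotating at $\omega_j$, obeys to leading order

$$
\partial_tu=u''-(v_{k_jz}u)',\qquad z=\int e^{i\theta}u\,d\theta. \tag{3}
$$

The stationary solutions of (3) belong to the family

$$
q_A=\frac{e^{\varphi_A}}{2\pi I_0(|A|)},\qquad \varphi_A=\operatorname{Re}(Ae^{-i\theta}),\qquad \varphi_A'=v_A. \tag{4}
$$

They have $|A|=0$ or $|A|=k_jR_j$. Here $R_j$ is the largest root of $R=r(k_jR)$, with $r=I_1/I_0$, and $R_j>0$ exactly when $k_j>2$. For two peaks, this predicts incoherence, then a traveling wave, then a superposition of two waves as $K$ increases.

Other work on the bimodal equation uses local bifurcation theory [5–8] or numerical computation [9]. The low-dimensional reductions of [10,11] require zero noise or Cauchy noise. The global dynamics is known rigorously for (3), which is a gradient flow [12,13]. In particular, its solutions approach the set $\{q_A:|A|=k_jR_j\}$ unless $k_j>2$ and $z(0)=0$ [13]. For weak disorder or weak fields, Giacomin and coworkers obtained locally stable invariant circles by normal hyperbolicity [14,15]. Those results concern one synchronized group, and their range shrinks to zero at threshold. We know of no earlier global convergence theorem for (1) in the regime of two rhythms.

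In this paper we prove two results. Fix $M\ge3$, and assume $K\le M$, $|h|\le M$ and $\varepsilon\le\varepsilon_0(M)$. Unless stated otherwise, the positive constants $c,C$ depend only on $M$, and $o(1)$ tends to zero with $\varepsilon$ uniformly in the other parameters.

**Result 1 (any number of peaks).** *For every solution and every $j$ there is $\hat a\in\{0,k_jR_j\}$ such that*

$$
\limsup_{t\to\infty}\ \min_{|A|=\hat a}\|\langle\rho_j\rangle-q_A\|\le C\delta_j,\qquad \delta_j=\frac{\varepsilon}{|k_j-2|+\varepsilon^{2/3}}. \tag{5}
$$

*The order $\varepsilon^{1/3}$ at $k_j=2$ cannot be improved.*

*Moreover, fix $k_j$ and a smooth label-independent initial density for the $j$th peak, with $k_j\le2$ or $z_j(0)\ne0$. Let $u^0$ solve (3) with this datum. Then*

$$\sup_{t\ge0}\ \min_\psi\|\langle\rho_j\rangle(\cdot,t)-u^0(\cdot-\psi,t)\|\to0\qquad(\varepsilon\to0).$$

No nonresonance condition is needed, and $C$ does not depend on $m$. In the two cases studied in detail in [4], the description can be made exact.

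**Result 2 (global phase diagram).** *Let $K\ge1$ and $\alpha_j\ge3/M$. Suppose that either (a) $m=2$ and $h=0$, or (b) $m=1$ and there is a field. There is a smooth family of densities $U(A)$, $A\in\mathbb C^m$, and there are at most $2^m$ points $x$, with frequencies $\nu_j(x)$, such that each set*

$$\mathcal T(x)=\{U(A):|A_j|^2=x_j\}$$

*is filled by the exact solutions $U((e^{i\nu_jt}A_j)_j)$. These sets have the following properties.*

1. *Every solution converges to one of them.*
2. *One of them, $\mathcal T(x^*)$, is asymptotically stable, and its basin is open and dense in the set of $L^2$ probability densities. The others are linearly unstable.*
3. *There are thresholds $K_j=2/\alpha_j+o(1)$ such that $x_j^*>0$ if and only if $K>K_j$.*
4. *If $K$ is not a threshold, each solution attracted by $\mathcal T(x^*)$ approaches a single solution on it exponentially fast.*

The number $\varepsilon_0$ does not depend on the distance to threshold. Thus Result 2 covers the bifurcation points, including the one where both peaks synchronize together.

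The family $U$ is obtained by the classical device of adding modifying terms to the equation [16]. The free energy of (3) is the one used in [12]. The new ingredient is a Lyapunov functional built from the entropy relative to $U$, a potential for the amplitudes, and an oscillatory correction.

Section II proves Result 1. Section III proves Result 2 and computes the first corrections to [4]. Section IV contains our conclusions.

## II. Method of the averaged free energy

### A. Preliminary estimates

In the frame rotating at its own natural frequency, each density solves a linear equation whose drift has all $\theta$-derivatives bounded by $2M$. Parabolic smoothing and Harnack's inequality give, for all initial data and labels,

$$
\rho\ge c_0,\qquad \|\rho\|_{C^4}\le C_0\qquad(t\ge1). \tag{6}
$$

Fix $L\ge2M$ so large that every density bounded below by $c_0/2$ has a first moment of modulus less than $r(L-1)$.

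The first moment of $q_A$ is $A\Phi(|A|^2)$, where

$$
\Phi(x)=\frac{r(\sqrt x)}{\sqrt x}=\sum_{n\ge1}\frac2{x+j_{0,n}^2},\qquad \Phi(0)=\tfrac12,\qquad \Phi'<0, \tag{7}
$$

and $j_{0,n}$ are the positive zeros of $J_0$. This moment is the gradient of $\log I_0(|A|)$, which is uniformly convex on bounded sets. In particular $r'>0$.

We shall use the following inequality twice. Let $\rho,U$ be probability densities, possibly label-dependent, with values in $[c,C]$. Put $w=\rho-U$ and $y=\log(\rho/U)$, and suppose $\langle\int e^{i\theta}w\rangle=0$. Then for every $G\in\mathbb C$,

$$
\mathcal D:=\Big\langle\int\rho\,(y'-v_G)^2\Big\rangle\ge c\,(\|w\|^2+|G|^2). \tag{8}
$$

Indeed, Poincaré's inequality gives $\|y-\varphi_G-y_0\|\le C\sqrt{\mathcal D}$ for some $y_0$ independent of $\theta$. Since $w$ is orthogonal to $\varphi_G+y_0$,

$$c\|w\|^2\le\Big\langle\int wy\Big\rangle\le C\|w\|\sqrt{\mathcal D}.$$

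It follows that $\sqrt\pi|G|\le\|\varphi_G+y_0\|\le\|y\|+C\sqrt{\mathcal D}\le C\sqrt{\mathcal D}$.

### B. Long times and transients

Fix $j$, write $k=k_j$ and $\delta=\delta_j$, and put $u=\rho_j(\theta+\omega_jt,t)$. In this frame, the external field and the other peaks contribute the field $b=e^{-i\omega_jt}(h+\sum_{l\ne j}k_lz_l)$. Define

$$
\chi=e^{-i\omega_jt}\Big(\frac{ih}{\omega_j}+\sum_{l\ne j}\frac{k_lz_l}{i(\omega_l-\omega_j)}\Big),\qquad \tilde u=\langle u+(v_\chi u)'\rangle,
$$

omitting the first term of $\chi$ if there is no field. Since $\dot z_l=i\omega_lz_l+O(1)$ and $\sum k_l\le M$, we have $\chi=O(\varepsilon)$ and $\dot\chi=b+O(\varepsilon)$. By (6), $\tilde u=\langle u\rangle+O(\varepsilon)$ in $C^2$, and

$$
\partial_t\tilde u=\tilde u''-(v_{k\tilde z}\tilde u)'+O(\varepsilon),\qquad \tilde z=\int e^{i\theta}\tilde u . \tag{9}
$$

The remainder has zero integral and is uniform for $t\ge1$.

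Choose $A$ so that $q_A$ has first moment $\tilde z$. Set $a=|A|$, $G=k\tilde z-A$, $w=\tilde u-q_A$ and $y=\log(\tilde u/q_A)$. The free energy splits as

$$
\mathcal F=\int\tilde u\log\tilde u-\frac k2|\tilde z|^2=\int\tilde u\,y+W(a),\qquad W'(a)=r'(a)\,[a-kr(a)].
$$

Here $\int\tilde uy\asymp\|w\|^2$, where $\asymp$ denotes two-sided bounds with constants depending on $M$. The variational derivative of $\mathcal F$ is $y-\varphi_G$, up to a constant. Therefore (9) and Poincaré's inequality give

$$
\dot{\mathcal F}\le-\tfrac12\mathcal D+C\varepsilon^2,\qquad |\dot A|\le C(\sqrt{\mathcal D}+\varepsilon). \tag{10}
$$

Let $d$ be the distance from $a$ to the set of roots $\{0,kR_j\}$. By (7), $|G|\asymp a(|k-2|+a^2)$ when $k\le2$. When $k>2$, we have $|G|\asymp a|a^2-k^2R_j^2|$ and $R_j^2\asymp k-2$. In both cases

$$
|G|\asymp d\,(|k-2|+d^2),\qquad\text{while}\qquad \delta\,(|k-2|+\delta^2)\asymp\varepsilon. \tag{11}
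$$

Also $\varepsilon\le C\delta$.

Whenever $\dot{\mathcal F}\ge0$, (8), (10) and (11) give $\|w\|\le C\varepsilon$ and $d\le C\delta$. At such times $\mathcal F$ lies in the set $J$ of numbers within $C\varepsilon\delta$ of $W(0)$ or $W(kR_j)$. Thus $\mathcal F$ cannot cross upward any level outside $J$, and

$$\limsup_{t\to\infty}\mathcal F-\liminf_{t\to\infty}\mathcal F\le C\varepsilon\delta .$$

Consider any sufficiently late interval of length $T=\delta/\varepsilon$. Integrating (10) over it gives $\int\mathcal D\,dt\le C\varepsilon^2T$. Hence $\mathcal D\le C\varepsilon^2$ at some time in the interval, and by the Cauchy–Schwarz inequality $A$ moves by at most $C\delta$ during it. It follows that $d\le C\delta$ throughout the interval. Both $\mathcal F$ and $W(a)$ then vary by at most $C\varepsilon\delta$ on it. We conclude that at all late times

$$
d\le C\delta,\qquad \|w\|^2\le C\varepsilon\delta . \tag{12}
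$$

By continuity, $a$ stays near one root, unless the two roots are themselves within $C\delta$. This proves (5).

For smooth initial data, (9) holds from $t=0$, with constants depending on the datum. Gronwall's inequality then gives $\|\tilde u-u^0\|\to0$ on bounded time intervals.

Under the hypotheses of Result 1, $\mathcal F(u^0)$ tends to $W(kR_j)$ [13], and $kR_j$ is the unique minimizer of $W$. Given a small $s>0$, we therefore have $\mathcal F(\tilde u)<W(kR_j)+s$ at some fixed time, for all small $\varepsilon$. This level lies outside $J$ when $\varepsilon$ is small, so the inequality persists forever. Both $\tilde u$ and $u^0$ then stay near $\{q_A:|A|=kR_j\}$, at a distance that tends to zero with $s$. This proves the assertion about transients.

### C. A resonance that attains the exponent $1/3$

Take $\eta=0$, $\omega_1=\Delta$, $\omega_2=2\Delta$, $k_1=3$, $k_2=2$ and a constant field $h\ne0$. Fix smooth initial data with $z_1(0)\ne0$. Equation (3) predicts $z_2\to0$. We show that instead

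$$\limsup_{t\to\infty}|z_2|\ge c\,\varepsilon^{1/3}$$

for small $\varepsilon$, with $c$ independent of $\varepsilon$.

Suppose, on the contrary, that $z_2=o(\varepsilon^{1/3})$ at late times along a sequence $\varepsilon\to0$. In this subsection $z_j,s_j$ denote the first two moments in the rotating frames. In a field $E$, the moments $u_n=\int e^{in\theta}u$ satisfy

$$\dot u_n=-n^2u_n+\tfrac n2(Eu_{n-1}-\bar Eu_{n+1}).$$

Together with (12), this gives $s_2=O(\varepsilon^{2/3})$, $\dot s_2=o(1)$, and

$$
\begin{aligned}
2\dot z_1&=z_1-3\bar z_1s_1+he^{-i\Delta t}-hs_1e^{i\Delta t}+o(1),\\
2\dot z_2&=he^{-2i\Delta t}+3z_1e^{-i\Delta t}-(he^{2i\Delta t}+3\bar z_1e^{i\Delta t})s_2-2\bar z_2s_2 .
\end{aligned} \tag{13}
$$

Let $\operatorname{Av}$ be the average over a late interval of length $\varepsilon^{-2/3}$. For bounded $F$ and $n\ne0$, integration by parts yields

$$\operatorname{Av}(Fe^{in\Delta t})=\frac{i\varepsilon}{n}\operatorname{Av}(\dot Fe^{in\Delta t})+o(\varepsilon).$$

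In the second equation of (13), every term except $3z_1e^{-i\Delta t}$ therefore has average $o(\varepsilon)$. That term must have average $o(\varepsilon)$ too, so $\operatorname{Av}(\dot z_1e^{-i\Delta t})=o(1)$. The first equation now gives $\operatorname{Av}s_1=o(1)$.

But by Section II B, the first component stays within $O(\varepsilon)$ of $q_A$, where $|A|=3R_1+O(\varepsilon)$ and $A$ moves by $O(\varepsilon)$ per unit time. Hence $|\operatorname{Av}s_1|\to I_2(3R_1)/I_0(3R_1)>0$. This contradiction completes the proof of Result 1.

## III. Exact results

We now assume the hypotheses of Result 2. The index $l$ denotes the peak other than $j$. In case (b) we set $l=2$ and $\omega_2=\nu_2=k_2=0$, and ignore all dependence on $x_2$.

### A. Spectral construction of the synchronized states

Let $|A_j|\le L$, $\nu_j=\omega_j+\sigma_j$ and $\Lambda=\nu_1-\nu_2$. We look for densities that are periodic in the frames rotating at $\nu_j$:

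$$
u_{j,n}(t)=\int e^{in\theta}\rho_j(\theta+\nu_jt,t)\,d\theta=\sum_{p\in\mathbb Z}u_{j,n,p}\,e^{ip\Lambda t},\qquad u_{j,0}=1.
$$

The field $E_j=e^{-i\nu_jt}(KZ+h)$ is then periodic, and its time average $E_j^0$ does not depend on the label. We modify the problem by prescribing this average, that is, by replacing $E_j$ with $\tilde E_j=E_j-E_j^0+A_j$. The modified equations are, for $n\ge1$,

$$
u_{j,n,p}=\frac{n/2}{n^2+in(\sigma_j-\xi)+ip\Lambda}\,\Big(\tilde E_ju_{j,n-1}-\overline{\tilde E_j}\,u_{j,n+1}\Big)_p . \tag{14}
$$

We use the norm $\sup_{\xi,h}\sum_{j,n,p}n^2|u_{j,n,p}|$. In this norm the parenthesis is a continuous real polynomial in $(u,A,K)$, with uniform bounds.

For complex $|\sigma_j|\le1/4$ and small $\varepsilon$, the denominator has modulus at least $|n^2+ip\Delta|/4$. The multiplier in (14) is therefore $O(1/n)$, and it is $O(\Delta^{-1/2})$ when $p\ne0$. It converges uniformly to $\delta_{p0}/[2(n+i\sigma_j)]$. By Cauchy's estimates, its $\sigma$-derivatives converge too on smaller discs.

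The limiting equation is solved by the stationary density for the drift $v_{A_j}-\sigma_j$, which is $q_{A_j}$ at $\sigma=0$. Its linearization at $\sigma=0$ is block triangular:

- On the modes $p\ne0$ it is the identity.
- On the modes $p=0$, variations of $\tilde E_j$ do not contribute, because they have zero time average. The diagonal block acts on each label separately, as $u_n\mapsto u_n-(A_ju_{n-1}-\bar A_ju_{n+1})/(2n)$ with $u_0=0$.

The last operator is the identity plus a compact operator. Its kernel consists of stationary solutions of zero mass for the drift $v_{A_j}$, and is therefore trivial. The linearization thus has a uniformly bounded inverse.

For small real $\sigma$ and small $\varepsilon$, the implicit function theorem gives a unique solution of (14) in a fixed ball about $(q_{A_j})_j$. It is smooth in $(A,\sigma,K)$ and converges to the limiting solution with all derivatives. It is a classical solution, since (14) also makes $\sum|p\,u_{j,n,p}|$ finite.

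Time translations, together with rotations in case (a), change the phases of the $A_j$ arbitrarily and preserve the norm. Uniqueness therefore implies

$$E_j^0=A_j\,\Gamma_j(x,\sigma),\qquad x_j=|A_j|^2 .$$

The function $\Gamma_j$ is smooth in $x$, because a smooth even function of $a$ is a smooth function of $a^2$, with each derivative controlled by twice as many in $a$. It converges with all derivatives to $k_j\Gamma^0(x_j,\sigma_j)$, where $a\Gamma^0(a^2,\sigma)$ is the first moment of the stationary density $q$ for the drift $-\sigma-a\sin\theta$. In particular $\Gamma^0(x,0)=\Phi(x)$.

The flux $Q=-q'-(\sigma+a\sin\theta)q$ is constant. Integrating it against $1$ and against $e^{-a\cos\theta}$ gives

$$2\pi Q=-\sigma-a^2\operatorname{Im}\Gamma^0=-\sigma I_0(a)^{-2}+O(\sigma^2).$$

Hence

$$
\partial_\sigma\operatorname{Im}\Gamma^0(a^2,0)=-\frac{1-I_0(a)^{-2}}{a^2}<0, \tag{15}
$$

with value $-1/2$ at $a=0$. We can thus choose a unique small $\sigma=\sigma(x)$ for which every $\Gamma_j$ is real. It tends to zero with its derivatives.

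With this choice, let $U(A)$ be the solution at $t=0$, and put $f_j=\Gamma_j-1$ and $G_j=f_j(x)A_j$. Then

$$
U_j(A)=q_{A_j}+o(1),\qquad f_j(x)=k_j\Phi(x_j)-1+o(1). \tag{16}
$$

The first estimate holds in $C^2$ in $\theta$, uniformly in the label, together with its $A$-derivative. The second holds in $C^1$ in $(x,K)$.

By time translation, the modified solution at time $t$ is $U(e^{i\nu t}A)$, where products are taken componentwise. Therefore

$$
\partial_AU_j[i\nu A]=\mathcal L_jU_j,\qquad \mathcal L_j\psi=\psi''-[(\omega_j+\xi+v_{KZ+h-G_j})\psi]', \tag{17}
$$

where $Z$ is the order parameter of $U(A)$. Zeros of $G$ thus give exact solutions of (1).

By (16), $\partial_{x_j}f_j\le-c$ and $\partial_{x_l}f_j=o(1)$. Also $f_j<-1/3$ at $x_j=L^2$. Let $X_j(x_l)$ be the positive zero of $f_j$ in the variable $x_j$, or $0$ if there is none. This function has Lipschitz constant $o(1)$, and

$$
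|G_j|\ge c\sqrt{x_j}\,|x_j-X_j(x_l)| . \tag{18}
$$

The zeros of $G$ are the points where $x_j\in\{0,X_j(x_l)\}$ for each $j$. By the contraction principle, each of the $2^m$ choices has exactly one solution. Let $x^*$ solve $x_j=X_j(x_l)$ for all $j$. It is the only zero at which every $f_j\le0$.

### B. The Lyapunov functional

We first construct a $C^1$ potential $V(x)$ such that, with $a_j=\sqrt{x_j}$,

$$
\frac{\partial V}{\partial a_j}=-r'(a_j)\,a_jf_j+o(1)\,|G| . \tag{19}
$$

The error must be small relative to $|G|$, even when several zeros are about to merge.

Set $\gamma_j=-\frac12r'(a_j)f_j$. For $m=1$, take $V=\int_0^x\gamma_1$. For $m=2$, the curl $\kappa=\partial_1\gamma_2-\partial_2\gamma_1$ is $o(1)$. Number the peaks so that $\lambda=X_2(0)\ge X_1(0)$. Fix a smooth function $\zeta$ that equals $1$ on $[0,2]\times[\frac12,2]$ and vanishes when $x_2\le\frac14$ or $\max_j x_j\ge3$. Define

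$$
V=\int_0^{x_1}\!\gamma_1(s,0)\,ds+\int_0^{x_2}\!\gamma_2(x_1,s)\,ds-\zeta\Big(\frac x\lambda\Big)\int_0^{x_1}\!\!\int_0^{X_2(s)}\!\kappa(s,s')\,ds'\,ds,
$$

omitting the last term if $\lambda=0$.

Put $e_j=\partial_{x_j}V-\gamma_j$ and $\bar x=\max(x_1,x_2,\lambda)$. We need $a_j|e_j|=o(1)|G|$. Differentiation shows that $a_j|e_j|=o(1)\bar x^{3/2}$ everywhere. If $\max_jx_j\ge2\lambda$, then (18) for the larger coordinate gives $|G|\ge c\bar x^{3/2}$, which suffices. Otherwise $X_2(x_1)=\lambda(1+o(1))$, and there are three regions.

- If $x_2\le\lambda/4$, then $e_2=0$ and $e_1=\int_0^{x_2}\kappa$. Thus $a_1|e_1|=o(1)\sqrt\lambda\,x_2$, while $|G_2|\ge c\lambda\sqrt{x_2}$.
- If $\lambda/4\le x_2\le\lambda/2$, then $|G_2|\ge c\lambda^{3/2}$, and the general bound suffices.
- If $x_2\ge\lambda/2$, then $e_2=0$ and $e_1=\int_{X_2(x_1)}^{x_2}\kappa$. Thus $a_1|e_1|=o(1)\sqrt\lambda\,|x_2-X_2(x_1)|=o(1)|G_2|$.

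This proves (19).

Now let $\rho$ be any solution of (1), at a time $t\ge1$. The map from $A$ to the averaged first moments of $U(A)$ is $C^1$-close to the gradient of a uniformly convex function. By the choice of $L$, there is a unique decomposition

$$\rho_j=U_j(A)+w_j,\qquad \Big\langle\int e^{i\theta}w_j\Big\rangle=0 .$$

In particular, $\rho$ and $U(A)$ have exactly the same order parameter. Put

$$B=\dot A-i\nu A,\qquad P^2=\sum_j(\|w_j\|^2+|G_j|^2).$$

From (1) and (17),

$$
\partial_tw_j=\mathcal L_jw_j-(v_{G_j}\rho_j)'-\partial_AU_j[B]. \tag{20}
$$

Take the averaged first moment of (20). The left side and the large term containing $\omega_j$ vanish, so $|B|\le CP$.

Next, (16) gives $KZ+h-G_j=A_j+b_j+o(1)$, where $b_j=k_lz_l$ in case (a) and $b_j=h$ in case (b). Test (20) against $\varphi_{G_j}$. Since $G_j$ is a real multiple of $A_j$, we obtain

$$
r'(a_j)\operatorname{Re}(\bar G_jB_j)=\Big\langle\int\rho_jv_{G_j}^2+w_j(v_{A_j}+v_{b_j})v_{G_j}\Big\rangle+o(1)P^2 .
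$$

Because $\dot x_j=2\operatorname{Re}(\bar A_jB_j)$, (19) now gives

$$
\dot V=-\sum_j\Big\langle\int\rho_jv_{G_j}^2+w_j(v_{A_j}+v_{b_j})v_{G_j}\Big\rangle+o(1)P^2. \tag{21}
$$

Let $y_j=\log(\rho_j/U_j)$ and $S_j=\langle\int\rho_jy_j\rangle$. The common drift in $\mathcal L_j$ cancels from the derivative of this relative entropy:

$$
\dot S_j=\Big\langle\int-\rho_jy_j'^2+\rho_jy_j'v_{G_j}-w_j\,\partial_A\log U_j[B]\Big\rangle . \tag{22}
$$

The last term is $o(1)P^2$, since $\partial_A\log q_{A_j}[B]$ is $\varphi_{B_j}$ plus a constant and is therefore orthogonal to $w_j$. Also $\rho_jy_j'=w_j'-w_jU_j'/U_j$, so

$$\Big\langle\int\rho_jy_j'v_{G_j}\Big\rangle=-\Big\langle\int w_jv_{A_j}v_{G_j}\Big\rangle+o(1)P^2 .$$

Adding (21) and (22) thus completes the square $\mathcal D_j$ of (8). The identity $v_bv_G=\frac12\operatorname{Re}(b\bar G-bGe^{-2i\theta})$ evaluates the remaining term, and we find

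$$
\frac d{dt}\Big(V+\sum_jS_j\Big)=\sum_j\Big(-\mathcal D_j+\tfrac12\operatorname{Re}Y_j\Big)+o(1)P^2,\qquad Y_j=\bar G_j\Big\langle\bar b_j\int e^{2i\theta}w_j\Big\rangle .
$$

The term $Y_j$ may be as large as $\mathcal D_j$, but it rotates rapidly. Its three factors satisfy

$$
\dot G_j=i\omega_jG_j+O(P),\qquad \dot b_j=i\omega_lb_j+O(1),\qquad \frac d{dt}\int e^{2i\theta}w_j=2i\omega_j\int e^{2i\theta}w_j+O(P).
$$

The last estimate follows from (20) and holds in mean square over labels. Hence $\dot Y_j=i(\omega_j-\omega_l)Y_j+O(P^2)$. Using (8), we arrive at

$$
\boxed{\ \mathcal V=V+\sum_j\Big(S_j-\frac{\operatorname{Im}Y_j}{2(\omega_j-\omega_l)}\Big),\qquad \dot{\mathcal V}\le-cP^2 .\ } \tag{23}
$$

This inequality has no remainder term. Its derivation uses (6) only through upper and lower bounds on $\rho$, and we choose $\varepsilon_0$ so that it holds whenever $c_0/2\le\rho\le2C_0$.

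### C. Convergence and stability

In this subsection the parameters are fixed, and constants may depend on them.

**Convergence.** The functional $\mathcal V$ is bounded, so $\int_1^\infty P^2dt<\infty$. By (6) and (20), $P^2$ is Lipschitz in time, uniformly over solutions. Hence $P\to0$. Since $G$ has finitely many zeros, $x(t)$ converges to one of them, $\hat x$. Then $\rho$ converges to $\mathcal T(\hat x)$, which proves assertion 1.

**Rate.** Call a zero $\hat x$ *degenerate* if $\hat x_j=f_j(\hat x)=0$ for some $j$. Put $d=|a-\hat a|$. Near a nondegenerate zero, $|G_j|\ge ca_j$ for each $j$ with $\hat x_j=0$. Combining this with (18) for the other indices gives $|G|\asymp d$. By (19),

$$
|\mathcal V-V(\hat x)|\le CP^2 . \tag{24}
$$

For a solution converging to such a zero, (23) shows that $\int_t^\infty P^2$ decays exponentially. So do $P$, by the Lipschitz bound, and then $B$ and $d$. Consequently $e^{-i\nu(\hat x)t}A(t)$ converges exponentially.

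**Stability of $x^*$.** At any zero $\hat x\ne x^*$ there is $j$ with $\hat x_j=0<f_j(\hat x)$. Increase $a_j$ from $0$ to a small $\tau$. Then $a_jf_j\ge c\tau$ and $G_l=O(\tau^2)$, so (19) gives

$$
V\le V(\hat x)-c\tau^2 . \tag{25}
$$

Now minimize $V$ over $a\in[0,L]^m$. The derivative $\partial V/\partial a_j$ is positive at $a_j=L$ and zero at $a_j=0$. A minimizer is therefore a critical point, and by (19) a zero of $G$. By (25), it is $x^*$.

Every solution consequently satisfies

$$\int_1^\infty P^2dt\le C\,[\mathcal V(1)-V(x^*)].$$

For initial data near $\mathcal T(x^*)$, the right side is small. The Lipschitz bound then makes $P$ uniformly small, so $x(t)$ cannot leave a neighborhood of $x^*$. Thus $\mathcal T(x^*)$ is asymptotically stable and has an open basin.

**Instability of the other states.** Let $\hat x\ne x^*$, with $j$ as above. A density $\hat\rho=U(\hat A)$ in $\mathcal T(\hat x)$ is stationary, after passing to a rotating frame if $\hat x\ne0$. Let $\Pi$ be the time-one map in that frame. It is smooth near each $L^2$ density, in the affine space of functions with unit mass for every label.

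Such a zero is degenerate only if $\hat x=0$ and $f_l(0)=0$. In that case $|G|\le C(a_j+a_l^3)$ and $a_j\le C|G|$. Integrating (19) first in $a_l$ and then in $a_j$ shows that (24) holds with $Cd^4$ added on the right. In all cases, $N=V(\hat x)-\mathcal V$ therefore satisfies, near $\hat\rho$,

$$\dot N\ge c_1N-Cd^4,\qquad N\le C\|\rho-\hat\rho\|^2 .$$

Start from $U(A)$ with $A_j=\tau$ and $A_l=\hat A_l$. On any fixed time interval $[0,n]$, this solution stays uniformly within $O(\tau)$ of $\hat\rho$, so (23) applies from $t=0$. By (25), $N(n)\ge c\tau^2e^{c_1n}-O(\tau^4)$. Letting $\tau\to0$ gives

$$\|d\Pi^n(\hat\rho)\|\ge c\,e^{c_1n/2},$$

with $c$ independent of $n$. The spectral radius of $d\Pi(\hat\rho)$ thus exceeds one.

**Density of the basin.** The linearized generator at $\hat\rho$ is a finite-rank perturbation of a linear Fokker–Planck operator, whose semigroup is bounded. Hence the spectrum of $d\Pi(\hat\rho)$ outside the unit disc consists of isolated eigenvalues of finite multiplicity.

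Choose a circle of radius greater than one that avoids the spectrum and leaves an eigenvalue outside. By the pseudo-stable manifold theorem [17, Theorem 5.1], applied after a cutoff, all points whose forward orbits remain in a small closed ball about $\hat\rho$ lie on a $C^1$ graph over the inner spectral subspace. They therefore lie in the zero set of a real $C^1$ function $\Theta$ with $d\Theta\ne0$.

The closed set of densities whose orbits stay in this ball from time $n$ onward has empty relative interior. Otherwise, at some density $\rho$, the functional $d\Theta\circ d\Pi^n(\rho)$ would vanish on all differences of densities, and these span a dense subspace. The adjoint linearized equation would then take nonzero data to zero. With time reversed, its solutions satisfy

$$\|\partial_t\psi-\psi''\|\le C(\|\psi\|+\|\psi'\|).$$

By backward uniqueness [18, Section III.6], a solution of this inequality that vanishes at one time vanishes at all earlier times. This is a contradiction.

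Each $\mathcal T(\hat x)$ with $\hat x\ne x^*$ is a point or a nondegenerate circle. A solution attracted by it therefore converges to a single point in the rotating frame. Covering $\mathcal T(\hat x)$ by the interiors of finitely many such balls, we see that its basin is contained in a countable union of closed nowhere dense sets. Baire's theorem completes the proof of assertion 2.

**Thresholds.** Let $F_j(K)$ be the value of $f_j$ at $x_j=0$, $x_l=X_l(0)$. By uniqueness of $x^*$, we have $x_j^*=0$ exactly when $F_j\le0$. Moreover, $x^*$ is degenerate exactly when some $F_j=0$.

By (16), $F_j=K\alpha_j/2-1+o(1)$, and $F_j$ is Lipschitz with derivative $\alpha_j/2+o(1)$ almost everywhere. It therefore has a single zero $K_j$ in $[1,M]$. This proves assertions 3 and 4, and completes the proof of Result 2.

### D. Results for two peaks without external field

In case (a), $U(0)=1/2\pi$, and a common phase factor in $A$ is a rigid rotation. Let $K_-\le K_+$ be the two thresholds. The phase diagram for $K\le M$ is as follows.

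1. If $K\le K_-$, every solution tends to incoherence.
2. If $K_-<K\le K_+$, the stable state is a traveling wave.
3. If $K>K_+$, the stable state is a wave with two frequencies $\nu_1,\nu_2$, periodic in a rotating frame.

The first statement includes $K<1$. There the first moment $z$ of each label satisfies $d|z|/dt\le-|z|+K|Z|$, so $Z$ decays exponentially.

If $g$ is even, the reflection $(\theta,\omega)\mapsto(-\theta,-\omega)$ exchanges the peaks. Uniqueness gives $K_1=K_2$, $x_1^*=x_2^*$ and $\nu_2=-\nu_1$ at $x^*$. Up to a rotation, the stable solution has $A_2=\bar A_1$ and real $Z$, so it is a standing wave.

If in addition $\eta=0$, the common threshold is exactly $4$. Indeed, $f_j(0)=0$ at threshold. Differentiating (17) at $A=0$ then produces a nonzero solution, of frequency $\nu_1$, of

$$\dot z_j=(i\omega_j-1)z_j+\tfrac K4(z_1+z_2).$$

The eigenvalues of this system are $K/4-1\pm i\sqrt{\omega_1^2-K^2/16}$, which forces $K=4$. The standing wave found locally in [6,7] thus attracts an open dense set of data throughout $4<K\le M$.

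We finally compute the first corrections to [4], for $\eta=0$ and arbitrary weights. Since the multiplier in (14) is $O(1/n)$, the coefficients and their $A$-derivatives are bounded with any polynomial weight in $n$. We may therefore expand in $1/\Omega$, where $\Omega=\nu_l-\nu_j$. With $\beta=k_lu_{l,1,0}$,

$$
u_{j,n}(t)-u_{j,n,0}=\frac n{2i\Omega}\big(\beta\,u_{j,n-1,0}\,e^{i\Omega t}+\bar\beta\,u_{j,n+1,0}\,e^{-i\Omega t}\big)+O(\Delta^{-2}).
$$

Inserted in the equation for $p=0$, this replaces $\sigma_j$ by $\sigma_j-|\beta|^2/(2\Omega)$. The same formula for the other peak contributes $ik_lk_ju_{j,1,0}/(2\Omega)$ to $E_j^0$. Thus

$$
\Gamma_j=k_j\Big(1+\frac{ik_l}{2\Omega}\Big)\,\Gamma^0\Big(x_j,\ \sigma_j-\frac{|\beta|^2}{2\Omega}\Big)+O(\Delta^{-2}). \tag{26}
$$

By reflection, $\operatorname{Re}\Gamma^0$ is even in $\sigma$. It follows that

$$K_j=2/\alpha_j+O(\Delta^{-2}),\qquad x_j^*=k_j^2R_j^2+O(\Delta^{-2}).$$

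Setting $\operatorname{Im}\Gamma_j=0$ and using (15), we find for the stable state, when $k_j>2$,

$$
\nu_j=\omega_j+\frac1{2(\omega_l-\omega_j)}\left[k_l^2R_l^2+\frac{k_jk_lR_j^2}{1-I_0(k_jR_j)^{-2}}\right]+O(\Delta^{-2}). \tag{27}
$$

Each wave is pulled toward the frequency of the other peak. The phases predicted by (3) therefore acquire errors of order $t/\Delta$, and the minimum over rotations in Result 1 is necessary.

### E. Results for one peak with an external field

In case (b), the state $x=0$ is stationary, and a state with $x>0$ is a periodic orbit of period $2\pi/|\nu_1|$. Result 2 therefore shows that (1) has exactly one stationary solution, which attracts every solution for $K\le K_1$. For $K>K_1$ there is also exactly one nonconstant periodic orbit, and it attracts an open dense set of data.

For $\eta=0$ and a constant field, the derivation of (26) applies with $\beta=h$ and $k_l=0$. It gives

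$$
K_1=2+O(\omega_1^{-2}),\qquad \nu_1=\omega_1-\frac{h^2}{2\omega_1}+O(\omega_1^{-2}).
$$

## IV. Conclusions

The decoupled equations of [4] describe the profiles of the components for all times, up to rotations, with long-time error bounded by (5). At threshold, a resonance can raise this error from $\varepsilon$ to $\varepsilon^{1/3}$.

For two peaks without field, or one peak with a field, the functional (23) determines the long-time behavior of every solution. It excludes chaos, secondary bifurcations and hysteresis throughout the parameter range of Result 2.

Our hypotheses require narrow peaks and bounded $K/D$, and we have not computed a numerical value of $\varepsilon_0$. For three or more peaks, or two peaks with a field, Result 1 controls the profiles but leaves the slow dynamics of their phases undetermined.
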